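\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\def\eps{\varepsilon}
\def\d{\,{\rm d}}
\def\div{{\rm div}}
\def\RR{\mathbb{R}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\HS{{\rm HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title[Identification of rough diffusion and absorption coefficients]{Identification of rough diffusion and absorption coefficients in a quasilinear elliptic problem where linear uniqueness fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension $n\ge3$ the Dirichlet-to-Neumann map of $-\div(\gamma(x)a(u)\nabla u)+c(x)u=0$ determines all three coefficients, provided that $c$ has full support and $a-1$ decays at infinity and has nonzero integral. The conductivity $\gamma$ only has to lie in $W^{s,4}$ for some $s>1/4$. This admits all H\"older exponents above $1/4$ and all spaces $W^{1,p}$ with $p>1$, and hence classes in which uniqueness for the linear Calder\'on problem is false. The proof uses no unique continuation. It rests on a Carleman estimate which holds up to a small number of exceptional modes, and on the behaviour of the energy for large boundary data.
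\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge3$, be a bounded Lipschitz domain. We ask whether the three coefficients $\gamma=\gamma(x)$, $a=a(u)$ and $c=c(x)$ in
\begin{align}
 -\div(\gamma\, a(u)\nabla u)+cu&=0\quad\text{in }\Omega,\label{eq:quasi}\\
 u&=g\quad\text{on }\partial\Omega,\label{eq:bc}
\end{align}
are determined by the Dirichlet-to-Neumann map $\Lambda_{\gamma,a,c}:g\mapsto\gamma\,a(u)\partial_nu$ when $\gamma$ is very rough. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $(\gamma_i,a_i,c_i)$, $i=1,2$, satisfy Assumption~\ref{ass}. Suppose that
\begin{equation}\label{eq:nondeg}
 \int_\RR(a_1(u)-1)\d u\ne0\qquad\text{and}\qquad\int_Oc_1\d x>0\ \text{ for every ball }O\subset\Omega .
\end{equation}
If $\Lambda_{\gamma_1,a_1,c_1}=\Lambda_{\gamma_2,a_2,c_2}$, then $a_1=a_2$ on $\RR$, and $\gamma_1=\gamma_2$ and $c_1=c_2$ a.e.\ in $\Omega$.
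\end{theorem}

Apart from the usual bounds, Assumption~\ref{ass} asks that $a-1$ decays at infinity and that $\gamma\in W^{s,4}(\Omega)$ for some $s>1/4$. The latter holds for $\gamma\in C^{0,t}$ with $t>1/4$. It also holds for bounded $\gamma\in W^{t,p}$ with $p\le4$ and $1/p<t\le1$, for example in $W^{1,p}$ with any $p>1$. The nonlinearity may be arbitrarily weak: every continuous nonconstant $a\ge1$ which equals one outside a bounded interval is admitted.

We compare this with what is known. For $\gamma\equiv1$ and $n\le 3$, Egger, Pietschmann and Schlottbom \cite{EPS} identified $c$ together with an arbitrary continuous law $a$. They recover the $x$-dependent coefficient by Isakov's linearization \cite{Isakov}, as do \cite{IS,Sun}. That method depends on uniqueness for the linear problem, which meets two obstructions.

First, the linear equation does not separate diffusion from absorption, even for smooth coefficients \cite{AL}. Structural assumptions such as those of \cite{Harrach} are needed.

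Second, Calder\'on's problem \cite{Calderon} for $\gamma$ alone requires regularity when $n\ge3$, in contrast to the planar case \cite{AP}. Uniqueness holds for smooth \cite{SU}, $C^1$ \cite{HT} and Lipschitz \cite{CR} conductivities. It holds for Sobolev conductivities by \cite{Haberman} and by recent work of Chen, Jiang, Liu and Tao \cite{CJLT}, which reaches $W^{1,2}$. For $n=3$, Liu \cite{Liu} treats H\"older exponents above $0.8146\ldots$; see also \cite{Border} for fractional Sobolev spaces. On the other hand, uniqueness fails for bounded measurable conductivities \cite{OpenAI}, and even in $W^{1,p}$ with $p<2$ \cite{Sharp}.

Theorem~\ref{thm:main} overcomes both obstructions. It is well known that a nonlinearity can help in inverse problems whose linear version is unsolved \cite{KLU,FO,LLLS}. Here it gives uniqueness in a regularity class where the linear statement is false. The key step is a result about the linear equation which may be of independent interest.

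\begin{theorem}\label{thm:interp}
Let $\gamma$ and $c$ satisfy Assumption~\ref{ass}. There is a set $\Omega_0\subset\Omega$ of full measure such that the solutions $\phi\in H^1(\Omega)$ of $-\div(\gamma\nabla\phi)+c\phi=0$ take arbitrary values on every finite subset of $\Omega_0$.
\end{theorem}

In particular, such a medium cannot shield a region in the sense that all solutions are constant there. Statements of this kind are normally deduced from unique continuation. This is known for $\gamma\in C^{0,1/2}$ \cite{Liu}, but it is not available in our class.

Several ideas in the proof come from earlier work. We use the weighted spaces and the averaging of Haberman and Tataru \cite{HT}. Discarding finitely many modes, counted by a Hilbert--Schmidt norm, is the method of \cite{CJLT}. Our count $\tau^{n-4s}$ at frequency $\tau$ appears in \cite{Liu} for $n=3$ and H\"older exponents above $1/2$. In those papers it must be compared with the $\tau^{n-2}$ modes belonging to one exponential weight. We use two weights, which provide $\tau^{n-1}$ modes, and this is the origin of the exponent $1/4$. The resulting solutions carry little information, but they suffice for the nonlinear problem. There we combine the equimeasurability argument for $L^p$ isometries \cite{Rudin,Hardin} with the representation of points by values of solutions, as in the Poisson embedding of \cite{LLS}.

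Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:a} we identify $a$ and expand the energy for large data. Section~\ref{sec:carleman} contains the Carleman estimate, and Section~\ref{sec:special} the construction of special solutions and the proof of Theorem~\ref{thm:interp}. The coefficients $c$ and $\gamma$ are identified in Section~\ref{sec:ident}. We close with comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

All coefficients and solutions are real valued.

\begin{assumption}\label{ass}
$\Omega\subset\RR^n$, $n\ge3$, is a bounded Lipschitz domain. For some $\alpha>0$ and $s\in(1/4,1)$, the coefficients $\gamma\in W^{s,4}(\Omega)$, $a\in C^0(\RR)$ and $c\in L^\infty(\Omega)$ satisfy
\[
 \alpha\le\gamma\le\frac1\alpha,\qquad\alpha\le a\le\frac1\alpha,\qquad0\le c\le\frac1\alpha,\qquad\int_\RR(1+|u|)\,|a(u)-1|\d u<\infty .
\]
\end{assumption}

The last condition also fixes the constant factor which could be moved between $\gamma$ and $a$. We begin with the linear equation. Let
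\[
 \E(u,v)=\int_\Omega\gamma\nabla u\cdot\nabla v+cuv\d x .
\]
For $G\in H^{1/2}(\partial\Omega)$ let $\phi^G\in H^1(\Omega)$ have trace $G$ and satisfy $\E(\phi^G,v)=0$ for all $v\in H^1_0(\Omega)$. The linear Dirichlet-to-Neumann map is given by $\langle\Lambda^*G,v|_{\partial\Omega}\rangle=\E(\phi^G,v)$, $v\in H^1(\Omega)$. The Green operator $K:L^2(\Omega)\to H^1_0(\Omega)$ is given by $\E(Kf,v)=\int_\Omega fv\d x$, $v\in H_0^1(\Omega)$.

We use the following standard facts, see \cite[Chapter~8]{GT} and \cite{Stampacchia}. Solutions are continuous in $\Omega$, and their value at a point is bounded by a constant times their $L^2$ norm on any fixed neighbourhood. The solution $\phi^1$ with boundary value one is positive in $\Omega$, and $|\phi^G|\le\|G\|_\infty\phi^1$. The operator $K$ maps $L^\infty(\Omega)$ into $C^0(\Omega)$ and has a symmetric kernel $K(x,y)$ in $L^1(\Omega\times\Omega)$. Note also that
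\begin{equation}\label{eq:Kc}
 Kc=1-\phi^1 .
\end{equation}

As in \cite{EPS}, put $A(u)=\int_0^ua$ and $H=A^{-1}$. Both are bi-Lipschitz $C^1$ functions, so they act bijectively on $H^1(\Omega)$ and on $H^{1/2}(\partial\Omega)$. With $U=A(u)$ and $G=A(g)$, problem \eqref{eq:quasi}--\eqref{eq:bc} becomes
\begin{equation}\label{eq:semi}
 -\div(\gamma\nabla U)+cU+c\,h(U)=0\ \text{ in }\Omega,\qquad U=G\ \text{ on }\partial\Omega,
\end{equation}
where $h(U)=H(U)-U=\int_0^{H(U)}(1-a)$. Let $w(U)=\int_0^Uh$. By Assumption~\ref{ass}, $h$ is bounded, and there are constants $h^\pm,w^\pm$ with
\begin{equation}\label{eq:asym}
 h(U)\to h^\pm,\qquad w(U)-h^\pm U\to w^\pm\qquad\text{as }U\to\pm\infty .
\end{equation}
Moreover, $h^+-h^-=\int_\RR(1-a)$.

The function $U^2/2+w(U)=\int_0^UH$ is convex, nonnegative and of quadratic growth. Hence \eqref{eq:semi} has a unique solution $U\in H^1(\Omega)$, namely the minimizer in
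\[
 J(G)=\min\Big\{\tfrac12\E(U,U)+\int_\Omega c\,w(U)\d x:\ U\in H^1(\Omega),\ U|_{\partial\Omega}=G\Big\}.
\]
Thus $u=H(U)$ is the unique solution of \eqref{eq:quasi}--\eqref{eq:bc} in $H^1(\Omega)$.

\begin{definition}
The map $\Lambda=\Lambda_{\gamma,a,c}:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is defined by
\[
 \langle\Lambda g,v|_{\partial\Omega}\rangle=\int_\Omega\gamma\,a(u)\nabla u\cdot\nabla v+cuv\d x=\E(U,v)+\int_\Omega c\,h(U)v\d x,\qquad v\in H^1(\Omega).
\]
\end{definition}

Taking for $v$ solutions of the linear equation, we see that
\begin{equation}\label{eq:bounded}
 \|\Lambda g-\Lambda^*A(g)\|_{H^{-1/2}(\partial\Omega)}\le C\qquad\text{for all }g\in H^{1/2}(\partial\Omega).
\end{equation}
The function $J$ is convex, $J(0)=0$, and $\Lambda H(G)$ is a subgradient of $J$ at $G$. Therefore
\begin{equation}\label{eq:J}
 J(G)=\int_0^1\langle\Lambda H(tG),G\rangle\d t .
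\end{equation}
When two sets of coefficients are compared, the associated objects carry an index $i=1,2$.

\section{Uniqueness of $a$}\label{sec:a}

We linearize at infinity rather than at zero.

\begin{lemma}\label{lem:a}
Under the hypotheses of Theorem~\ref{thm:main} we have $\Lambda_1^*=\Lambda_2^*$, $a_1=a_2$ and $J_1=J_2$.
\end{lemma}

\begin{proof}
As $\lambda\to\infty$, the functions $A_i(\lambda g)/\lambda$ are bounded in $H^{1/2}(\partial\Omega)$ and converge uniformly to $g$. So they converge weakly in $H^{1/2}(\partial\Omega)$. By \eqref{eq:bounded}, $\Lambda_i(\lambda g)/\lambda\to\Lambda_i^*g$ weakly, and hence $\Lambda_1^*=\Lambda_2^*$.

This operator is coercive, because $c_1\not\equiv0$. By \eqref{eq:bounded} again, the functions $(A_1-A_2)(g)$ are bounded in $H^{1/2}(\partial\Omega)$ uniformly in $g$. Suppose that $a_1\ne a_2$ at some point. Then $A_1-A_2$ is a diffeomorphism near that point, so every Lipschitz function on $\partial\Omega$ with values in a certain interval has the form $(A_1-A_2)(g)$. Such functions are not uniformly bounded in $H^{1/2}(\partial\Omega)$. Thus $a_1=a_2$, and \eqref{eq:J} gives $J_1=J_2$.
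\end{proof}

The other two coefficients will be read off from lower order terms of the energy. Write $h^\infty(t)=h^\pm$ and $w^\infty(t)=w^\pm$ for $\pm t>0$, and set $h^\infty(0)=0$.

\begin{lemma}\label{lem:exp}
Let $G\in H^{1/2}(\partial\Omega)$, $\phi=\phi^G$ and $F=c\,h^\infty(\phi)$. Then
\[
 J(\lambda G)=\frac{\lambda^2}2\langle\Lambda^*G,G\rangle+\lambda\int_\Omega F\phi\d x+\mathcal R(\lambda),\qquad\lambda>0,
\]
with $\mathcal R$ bounded. If $\phi\ne0$ a.e., then
\begin{equation}\label{eq:limit}
 \lim_{\lambda\to\infty}\mathcal R(\lambda)=\int_\Omega c\,w^\infty(\phi)\d x-\frac12\int_\Omega F\,KF\d x .
\end{equation}
\end{lemma}

\begin{proof}
Writing $U=\lambda\phi+v$ in the definition of $J$, we find
\[
 \mathcal R(\lambda)=\int_\Omega c\,\big(w(\lambda\phi)-h^\infty(\phi)\lambda\phi\big)\d x+\min_{v\in H^1_0(\Omega)}\big(\tfrac12\E(v,v)+I_\lambda(v)\big),
\]
where $I_\lambda(v)=\int_\Omega c\,(w(\lambda\phi+v)-w(\lambda\phi))\d x$. The first term is handled by \eqref{eq:asym} and dominated convergence.

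The functionals $I_\lambda$ vanish at zero and are uniformly Lipschitz on $L^2(\Omega)$. So the minimum is bounded, and it is attained in a fixed ball of $H_0^1(\Omega)$. If $\phi\ne0$ a.e., then $I_\lambda(v)\to\int_\Omega Fv\d x$ for every $v$. The convergence is uniform on balls of $H_0^1(\Omega)$, since these are compact in $L^2(\Omega)$. Hence the minimum tends to that of $\frac12\E(v,v)+\int_\Omega Fv\d x$, which is $-\frac12\int_\Omega F\,KF\d x$.
\end{proof}

\section{A Carleman estimate with exceptional modes}\label{sec:carleman}

Fix $R\ge1$ such that $\overline\Omega$ lies in the ball $B_R$ about the origin. Extend $\frac12\log\gamma$ to a bounded function $\beta\in W^{s,4}(\RR^n)$ supported in $B_R$, and extend $c$ by zero. Then $\|\beta(\cdot+z)-\beta\|_{L^4}\le C|z|^s$.

It is convenient to dilate by a large parameter $\tau$. Put $\beta^\tau(x)=\beta(x/\tau)$, $\gamma^\tau=e^{2\beta^\tau}$, $c^\tau(x)=\tau^{-2}c(x/\tau)$, $B=B_{2R\tau}$, and
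\[
 \E^\tau(U,V)=\int_{\RR^n}\gamma^\tau\nabla U\cdot\nabla V+c^\tau UV\d x .
\]
Let $\bar\beta$ be the convolution of $\beta^\tau$ with a fixed mollifier supported in the unit ball, and set
\[
 f_1=e^{2(\beta^\tau-\bar\beta)}-1,\qquad f_2=(1+f_1)\nabla\bar\beta,\qquad f_3=(1+f_1)|\nabla\bar\beta|^2+e^{-2\bar\beta}c^\tau .
\]
These functions are supported in $B$. They are bounded, and $1+f_1$ is bounded away from zero, uniformly in $\tau$. The translation estimate for $\beta$ gives
\begin{equation}\label{eq:f}
 \|f_1\|_{L^4}^4+\|f_2\|_{L^4}^4+\|f_3\|_{L^2}^2\le C\tau^{n-4s}.
\end{equation}
For $\eta\in\RR^n$ write $D_\pm=\nabla\pm\eta$. The conjugated form is
\begin{equation}\label{eq:B}
\begin{split}
 \B_\eta(u,v)&=\E^\tau\big(e^{\eta\cdot x-\bar\beta}u,\,e^{-\eta\cdot x-\bar\beta}v\big)\\
 &=\int_{\RR^n}(1+f_1)D_+u\cdot D_-v-f_2\cdot\nabla(uv)+f_3uv\d x .
\end{split}
\end{equation}
We take $\eta$ in $Y=\{1/2\le|\eta|\le2\}$. The symbol of $-D_+^2$ is $p(\xi)=|\xi|^2-|\eta|^2-2i\eta\cdot\xi$. Following \cite{HT}, we equip $H^1(\RR^n)$ with the Hilbert norm
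\[
 \|u\|_\eta^2=\int_{\RR^n}\big(|p(\xi)|+\tau^{-1}\big)|\hat u(\xi)|^2\d\xi,
\]
where $\hat u$ is the unitary Fourier transform. The dual norm is denoted by $\|\cdot\|_{\eta,*}$. Note that $\|u\|_{-\eta}=\|u\|_\eta$ and $\|u\|_{H^1}\le C\tau^{1/2}\|u\|_\eta$. Constants never depend on $\tau$ or $\eta$.

\begin{theorem}\label{thm:carleman}
For large $\tau$ there are sets $Y_\tau=-Y_\tau\subset Y$ and integers $N_\tau$, with
\[
 |Y\setminus Y_\tau|\to0\qquad\text{and}\qquad N_\tau\le C\tau^{n-4s}(\log\tau)^{10}=o(\tau^{n-1}),
\]
such that for every $\eta\in Y_\tau$ the estimate
\begin{equation}\label{eq:carleman}
 \|u\|_\eta\le C\|\B_\eta(u,\cdot)\|_{\eta,*}
\end{equation}
holds for all $u$ in a closed subspace $Z_\eta\subset H_0^1(B)$ of codimension at most $N_\tau$.
\end{theorem}

\begin{proof}
\emph{Step 1: a reference form.}
Let $\Pi$ and $\Pi_\infty$ be the Fourier projections onto $\{|\xi|\le k_0\}$ and $\{|\xi|>k_0\}$. Define
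\[
 \mathcal A(u,v)=\int_{|\xi|\le k_0}p\,\hat u\,\overline{\hat v}\d\xi+\B_\eta(\Pi_\infty u,\Pi_\infty v).
\]
We have $\B_\eta(u,u)\ge C^{-1}\|\nabla u\|_{L^2}^2-C\|u\|_{L^2}^2$. So we can fix $k_0\ge4$ such that $\B_\eta$ is uniformly coercive on the range of $\Pi_\infty$. Testing low and high frequencies separately, we obtain for $0<\delta<1$
\[
 \|u\|_\eta^2\le C_\delta\|\mathcal A(u,\cdot)\|_{\eta,*}^2+\frac2\tau\int_{|p|\le\delta/\tau}|\hat u|^2\d\xi .
\]
The set $\{|p|\le\delta/\tau\}$ lies in a slab of width $2\delta/\tau$ orthogonal to $\eta$. If $u$ is supported in $B$, the integral of $|\hat u|^2$ over any hyperplane is at most $C\tau\|u\|_{L^2}^2$, by the Cauchy--Schwarz inequality. The last term is therefore at most $C\delta\tau^{-1}\|u\|_{L^2}^2\le C\delta\|u\|_\eta^2$. For small $\delta$ it can be absorbed, and
\begin{equation}\label{eq:ref}
 \|u\|_\eta\le C_0\|\mathcal A(u,\cdot)\|_{\eta,*},\qquad u\in H_0^1(B).
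\end{equation}

\emph{Step 2: two volume bounds.}
For dyadic numbers $\sigma$ let
\[
 S_\sigma=\{|\xi|\le k_0:\ \sigma\le|p(\xi)|+\tau^{-1}<2\sigma\},
\]
and let $\Pi_\sigma$ be the Fourier projection onto $S_\sigma$. Only $O(\log\tau)$ values $1/(2\tau)<\sigma\le C$ occur. On $S_\sigma$ the component of $\xi$ along $\eta$ is $O(\sigma)$. When it is fixed, the squared length of the orthogonal component lies in an interval of length $4\sigma$. Hence
\begin{equation}\label{eq:vol1}
 |S_\sigma|\le C\sigma^2 .
\end{equation}
We claim that for every $k\in\RR^n\setminus\{0\}$
\begin{equation}\label{eq:vol2}
 \int_Y\big|\{\xi\in S_\sigma:\ \xi+k\in S_{\sigma'}\}\big|\d\eta\le C\,\frac{(\sigma\sigma')^2}{|k|^2}\log\tau .
\end{equation}
We may assume that $\sigma\le\sigma'$ and that $k$ points along the last coordinate axis. Put $\zeta=\xi-i\eta$. It ranges over a bounded subset of $\mathbb C^n$, and
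\[
 p(\xi)=\zeta\cdot\zeta,\qquad p(\xi+k)-p(\xi)=2|k|\zeta_n+|k|^2 .
\]
Thus $\zeta_n$ lies in a disc of radius $2\sigma'/|k|$. For fixed $\zeta_3,\dots,\zeta_n$, the product of $z_\pm=\zeta_1\pm i\zeta_2$ lies in a disc of radius $2\sigma$. The set of such $(z_+,z_-)$ has measure at most $C\int_{|z_+|\le C}\min(1,\sigma^2|z_+|^{-2})\le C\sigma^2\log\tau$. This proves \eqref{eq:vol2}.

\emph{Step 3: the remainder.}
Let $\mathcal Q$ be the part of \eqref{eq:B} containing $f_1,f_2,f_3$. Then $\B_\eta-\mathcal A$ is the sum of the forms $\mathcal Q(\Pi_\sigma u,\Pi_{\sigma'}v)$, where at most one of $\sigma,\sigma'$ is $\infty$. If both are finite, we use
\[
 2D_+u\cdot D_-v=\Delta(uv)-vD_+^2u-uD_-^2v
\]
in the term with $f_1$. In this way $\B_\eta-\mathcal A$ becomes a sum of $O(\log^2\tau)$ forms of the three types below. There $f$ stands for $f_1$ or a component of $f_2$. Operator and Hilbert--Schmidt norms of forms refer to $\|\cdot\|_\eta$ in both arguments.

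(i) $T_f(u,v)=\int f\,(M_1u)(M_2v)\d x$ with Fourier multipliers $M_1,M_2$. After division by $(|p|+\tau^{-1})^{1/2}$, one symbol is bounded by $C$ and the other by $C\sigma^{-1/2}1_{S_\sigma}$ for some finite $\sigma$. This covers the terms with $f_1,f_2$ that contain $\Pi_\infty$ or $D_\pm^2$. By \eqref{eq:vol1},
\[
 \|T_f\|\le C\sigma^{-1/2}\|f\|_{L^\infty},\qquad\|T_f\|_\HS^2\le C\sigma\|f\|_{L^2}^2 .
\]

(ii) $T_f(u,v)=\int f\,\partial(\Pi_\sigma u\,\Pi_{\sigma'}v)\d x$ with finite $\sigma,\sigma'$, where $\partial$ is a partial derivative of order one or two. In Fourier variables the normalized kernel is supported in $S_\sigma\times S_{\sigma'}$ and is bounded by $C(\sigma\sigma')^{-1/2}|\xi'-\xi|\,|\hat f(\xi'-\xi)|$. The product rule and \eqref{eq:vol2} give, respectively,
\[
 \|T_f\|\le C(\sigma\sigma')^{-1/2}\|f\|_{L^\infty},\qquad\int_Y\|T_f\|_\HS^2\d\eta\le C\sigma\sigma'\log\tau\,\|f\|_{L^2}^2 .
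\]

(iii) $\int f_3\,\Pi_\sigma u\,\Pi_{\sigma'}v\d x$. By \eqref{eq:vol1}, applied to the smaller index, its Hilbert--Schmidt norm is at most $C\|f_3\|_{L^2}$.

The bounds in (i) and (ii) hold for any bounded $f\in L^2$ independent of $\eta$. We split $f$ according to its size, in the manner of Cwikel \cite{Cwikel}. Put $m=\sigma^{1/2}$ in case (i) and $m=(\sigma\sigma')^{1/2}$ in case (ii). For $0<\eps<1$ let $f^\flat=f1_{\{|f|\le\eps m\}}$ and $f^\sharp=f-f^\flat$. Then
\[
 \|T_{f^\flat}\|\le C\eps,\qquad m^2\|f^\sharp\|_{L^2}^2\le\eps^{-2}\|f\|_{L^4}^4 .
\]
Take for $\eps$ a small multiple of $(\log\tau)^{-2}$, sum all terms and use \eqref{eq:f}. This yields
\[
 \B_\eta-\mathcal A=\mathcal S+\mathcal T,\qquad\|\mathcal S\|\le\frac1{4C_0},\qquad\int_Y\|\mathcal T\|_\HS^2\d\eta\le C\tau^{n-4s}(\log\tau)^9 .
\]
Let $Y_\tau$ consist of those $\eta$ for which $\|\mathcal T\|_\HS^2\le\tau^{n-4s}(\log\tau)^{10}$ at both $\eta$ and $-\eta$. Then $|Y\setminus Y_\tau|\le C/\log\tau$. For $\eta\in Y_\tau$, at most $C\tau^{n-4s}(\log\tau)^{10}$ singular values of $u\mapsto\mathcal T(u,\cdot)$ exceed $1/(4C_0)$. Let $Z_\eta$ be the set of $u\in H^1_0(B)$ orthogonal to the corresponding singular vectors. On this subspace \eqref{eq:carleman} follows from \eqref{eq:ref}.
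\end{proof}

\begin{lemma}\label{lem:solve}
For $\eta\in Y_\tau$ there is a linear map $F\mapsto r$ from $H^{-1}(\RR^n)$ to $H^1(\RR^n)$ with $\|r\|_\eta\le C\|F\|_{\eta,*}$, such that
\[
 \B_\eta(r,v)=F(v)\qquad\text{for all }v\in H_0^1(B)
\]
whenever $F$ satisfies $N_\tau$ homogeneous linear conditions.
\end{lemma}

\begin{proof}
We have $\B_\eta(r,v)=\B_{-\eta}(v,r)$. By \eqref{eq:carleman}, the adjoint of $r\mapsto\B_\eta(r,\cdot)|_{Z_{-\eta}}$ is bounded below. So this operator has a uniformly bounded right inverse, which we apply to $F|_{Z_{-\eta}}$. The defect $\B_\eta(r,\cdot)-F$ is a functional on $H_0^1(B)$ which vanishes on $Z_{-\eta}$. It depends linearly on $F$ and lies in a space of dimension at most $N_\tau$.
\end{proof}

\section{Special solutions}\label{sec:special}

We now construct solutions of the linear equation which are large at a given point and small on a half-space. They are controlled in two media at once.

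\begin{theorem}\label{thm:special}
Let $(\gamma_i,c_i)$, $i=1,2$, satisfy Assumption~\ref{ass}, and let $\Lambda_1^*=\Lambda_2^*$. There is a Borel set $\Omega_0\subset\Omega$ of full measure with the following property. For every $x\in\Omega_0$ and every closed half-space $P$ not containing $x$, there are $G_k\in H^{1/2}(\partial\Omega)$ with
\[
 \phi_1^{G_k}(x)=1\qquad\text{and}\qquad\phi_1^{G_k},\ \phi_2^{G_k}\to0\ \text{ in }L^2(\Omega\cap P).
\]
\end{theorem}

\begin{proof}
Fix a unit vector $\theta_0$ and numbers $t_0\in\RR$, $0<d\le1$, $M>0$. Let $P=\{\theta_0\cdot y\le t_0\}$, and let $E$ be the relatively closed set of all $x\in\Omega$ with $\theta_0\cdot x\ge t_0+2d$ and
\begin{equation}\label{eq:E}
 |\phi_1^G(x)|\le M\big(\|\phi_1^G\|_{L^2(\Omega\cap P)}+\|\phi_2^G\|_{L^2(\Omega\cap P)}\big)\qquad\text{for all }G .
\end{equation}
It suffices to show that $|E|=0$. We then obtain $\Omega_0$ by removing these sets for a countable dense family of parameters. Suppose that $|E|>0$.

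\emph{Step 1: two weights.}
Put $\kappa=d/(48R)$. For large $\tau$, Fubini's theorem provides a unit vector $\theta$ and numbers $\rho_\pm$ with
\[
 |\theta-\theta_0|\le\frac d{2R},\qquad1-2\kappa\le\rho_-\le1-\kappa,\qquad1+\kappa\le\rho_+\le1+2\kappa,
\]
such that $\eta_\pm=\rho_\pm\theta$ lie in the sets $Y_\tau$ of both media. Then
\begin{equation}\label{eq:gap}
 \theta\cdot(x-y)\ge d\qquad\text{for }x\in E,\ y\in\Omega\cap P .
\end{equation}
We work in the dilated variables and write $x=(x',t)$, with $t$ the coordinate along $\theta$. The objects of Section~\ref{sec:carleman} refer to the first medium until Step~4.

For $\eta=\eta_\pm$ we have
\begin{equation}\label{eq:local}
 \int_{\RR^n}e^{-\kappa|t|/2}\big(v^2+|\nabla v|^2\big)\d x\le C\log\tau\,\|v\|_\eta^2 .
\end{equation}
For $\Pi_\infty v$ this is clear. For $\Pi v$ use $|p(\xi)|\ge|\theta\cdot\xi|$. By Plancherel's theorem in $x'$ and the Cauchy--Schwarz inequality, the squared $L^2$ norms of $\Pi v$ and $\nabla\Pi v$ on each hyperplane $t={\rm const}$ are at most
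\[
 C\|v\|_\eta^2\int_{-k_0}^{k_0}\frac{\d\omega}{|\omega|+\tau^{-1}}\le C\log\tau\,\|v\|_\eta^2 .
\]

\emph{Step 2: many harmonic functions.}
Choose a radial $\chi\in C_c^\infty(\RR^{n-1})$ with integral one, supported in $\{||k|-1|\le\kappa/4\}$. The function
\[
 \varphi(x',t)=\int_{\RR^{n-1}}\chi(k)\,e^{|k|t+ik\cdot x'}\d k
\]
is real and harmonic, and $\varphi\ge1/2$ on some ball $B_{r_0}$ with $r_0\le1$. Integration by parts gives
\begin{equation}\label{eq:packet}
 |\varphi|+|\nabla\varphi|\le Ce^{t+\kappa|t|/2}(1+|x'|)^{-n}.
\end{equation}
Let $q=f_1^2+|f_2|^2+f_3^2$ and $\Theta(x',t)=e^{-\kappa|t|/2}(1+|x'|)^{-n}$. By \eqref{eq:f} and H\"older's inequality on $B$, we have $\int q\le C\tau^{n-2s}$. Consider the points $z\in\tau E$ for which
\begin{equation}\label{eq:z}
 |\tau E\cap B_{r_0}(z)|\ge\tfrac12|B_{r_0}|\qquad\text{and}\qquad\int\Theta(x-z)\,q(x)\d x\le\tau^{-s}.
\end{equation}
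By Lebesgue's density theorem and Chebyshev's inequality, they form a set of measure at least $\frac12|E|\tau^n$ for large $\tau$. Some hyperplane orthogonal to $\theta$ meets this set in $(n-1)$-dimensional measure at least $\tau^{n-1}/C$. Given $L\ge4$, the intersection contains an $L$-separated set $\mathcal Z$ with
\begin{equation}\label{eq:count}
 \#\mathcal Z\ge C^{-1}(\tau/L)^{n-1}.
\end{equation}
We move the origin to a point of $\mathcal Z$, which does not affect the estimates above. Then $\mathcal Z\subset\{t=0\}$, and $|t|\le3R\tau$ on $B$.

For $b=(b_z)\in\RR^{\mathcal Z}$ with Euclidean norm $|b|$, put
\[
 u_0=\sum_{z\in\mathcal Z}b_z\,\varphi(\cdot-z).
\]
On $B_{r_0}(z)$ we have $|u_0|\ge\frac12|b_z|-C\sum_{z'\ne z}|b_{z'}|\,|z-z'|^{-n}$, and $\sum_{z'\ne z}|z-z'|^{-n}\le CL^{-n}$. By Schur's test and \eqref{eq:z}, we can fix $L$, independently of $\tau$, such that
\begin{equation}\label{eq:lower0}
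 \|u_0\|_{L^2(\tau E\cap\{|t|\le1\})}\ge C^{-1}|b| .
\end{equation}
Since $\sum_z(1+|x'-z|)^{-n}\le C$, we also get from \eqref{eq:packet}
\begin{equation}\label{eq:upper0}
 u_0^2+|\nabla u_0|^2\le Ce^{2t+\kappa|t|}\sum_zb_z^2\,(1+|x'-z|)^{-n}.
\end{equation}

\emph{Step 3: correction to a solution.}
As $u_0$ is harmonic,
\[
 \B_0(u_0,V)=\int g_0V+g_1\cdot\nabla V\d x,\qquad V\in H_0^1(B),
\]
with $g_0=f_3u_0-f_2\cdot\nabla u_0$ and $g_1=f_1\nabla u_0-f_2u_0$. We remove the two halves of this error with different weights. Define
\[
 F_\pm(v)=\int_{\pm t>0}g_0\,e^{-\rho_\pm t}v+g_1\cdot\nabla(e^{-\rho_\pm t}v)\d x .
\]
On $\{\pm t>0\}$ we have $e^{-\rho_\pm t}\le e^{-t-\kappa|t|}$. There \eqref{eq:upper0} gives
\[
 e^{-2\rho_\pm t}\big(g_0^2+|g_1|^2\big)\le Ce^{-\kappa|t|/2}\,q(x)\sum_zb_z^2\,\Theta(x-z).
\]
The Cauchy--Schwarz inequality, \eqref{eq:z} and \eqref{eq:local} now yield
\[
 \|F_\pm\|_{\eta_\pm,*}^2\le C\tau^{-s}\log\tau\,|b|^2 .
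\]
Let $r_\pm$ be obtained from $F_\pm$ by Lemma~\ref{lem:solve} with $\eta=\eta_\pm$, and impose the corresponding $2N_\tau$ linear conditions on $b$. Then
\[
 U_1=e^{-\bar\beta}\big(u_0-e^{\rho_-t}r_--e^{\rho_+t}r_+\big)
\]
depends linearly on $b$ and satisfies $\E_1^\tau(U_1,V)=0$ for all $V\in H_0^1(B)$. By \eqref{eq:local}, the $L^2$ norm of $r_\pm$ on $\{|t|\le1\}$ is at most $C\tau^{-s/2}\log\tau\,|b|$. So \eqref{eq:lower0} gives, for large $\tau$,
\begin{equation}\label{eq:lower}
 \|U_1\|_{L^2(\tau E)}\ge C^{-1}|b| .
\end{equation}
From \eqref{eq:upper0}, $\rho_+-\rho_-\le4\kappa$ and $|t|\le3R\tau$ we obtain the crude bound
\begin{equation}\label{eq:upper}
 \|e^{-\rho_-t}U_1\|_{H^1(B)}\le C\tau^Ce^{12\kappa R\tau}|b|=C\tau^Ce^{d\tau/4}|b| .
\end{equation}

\emph{Step 4: the second medium.}
Let $U_2$ solve the dilated linear equation of the second medium in $\tau\Omega$, with the same trace as $U_1$. Extend $W=U_2-U_1\in H_0^1(\tau\Omega)$ by zero. Since $\Lambda_1^*=\Lambda_2^*$,
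\[
 \E_2^\tau(W,V)=\int_{\tau\Omega}(\gamma_1^\tau-\gamma_2^\tau)\nabla U_1\cdot\nabla V+(c_1^\tau-c_2^\tau)U_1V\d x\qquad\text{for all }V\in H^1_{\rm loc}(\RR^n).
\]
We impose $N_\tau$ further linear conditions on $b$, so that $e^{\bar\beta_2-\rho_-t}W$ lies in the space $Z_{\eta_-}$ of the second medium. Then \eqref{eq:carleman} gives
\[
 \|e^{-\rho_-t}W\|_{L^2}\le C\tau\,\|e^{-\rho_-t}U_1\|_{H^1(B)} .
\]
On $\tau(\Omega\cap P)$ we have $\rho_-t\le-d\tau/2$, by \eqref{eq:gap}. Together with \eqref{eq:upper} this shows
\[
 \|U_1\|_{L^2(\tau(\Omega\cap P))}+\|U_2\|_{L^2(\tau(\Omega\cap P))}\le C\tau^Ce^{-d\tau/4}|b| .
\]
By \eqref{eq:E}, a bound of the same form holds for $|U_1|$ at every point of $\tau E$.

We have imposed $3N_\tau=o(\tau^{n-1})$ conditions in total. By \eqref{eq:count}, some $b\ne0$ satisfies them all. For large $\tau$ this contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
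We show that any set $\Omega_0$ as in Theorem~\ref{thm:special} has the stated property for the first medium. This suffices, since the two media may be taken equal.

If the property fails, there are distinct $x_1,\dots,x_m\in\Omega_0$ and nonzero numbers $b_j$ with $\sum_jb_j\phi_1^G(x_j)=0$ for all $G$. We may assume that $x_1$ is an extreme point of their convex hull. Choose a closed half-space which omits $x_1$ and contains the other points in its interior. The solutions of Theorem~\ref{thm:special} equal one at $x_1$ and tend to zero at the other points. Hence $b_1=0$, a contradiction.
\end{proof}

\section{Identification of $c$ and $\gamma$}\label{sec:ident}

In this section the hypotheses of Theorem~\ref{thm:main} are in force. By Lemma~\ref{lem:a}, the functions $h$ and $w$ are the same for both equations, and Theorem~\ref{thm:special} applies. By \eqref{eq:nondeg}, $h^+\ne h^-$.

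We use twice the following form of the classical equimeasurability argument, cf.\ \cite{Rudin,Hardin}.

\begin{lemma}\label{lem:equi}
Let $\nu$ be a finite signed measure, and let $\ell_0,\ell_1,\dots$ be bounded measurable functions. Suppose that $\int|\ell|\d\nu=0$ for every finite linear combination $\ell$ of them. Then, for each $j$, the image of $|\ell_j|\nu$ under the map $(\ell_k/\ell_j)_{k\ge0}:\{\ell_j\ne0\}\to\RR^{\mathbb N}$ is zero.
\end{lemma}

\begin{proof}
The function $t\mapsto\int|\ell-t\ell_j|\d\nu$ vanishes. Its second distributional derivative is twice the image of $|\ell_j|\nu$ under $\ell/\ell_j$. Hence $\int_{\ell_j\ne0}e^{i\ell/\ell_j}|\ell_j|\d\nu=0$ for every $\ell$. So all finite dimensional marginals of the image measure have zero Fourier transform.
\end{proof}

Recall also that an injective Borel map between standard Borel spaces sends Borel sets to Borel sets \cite[Theorem~15.1]{Kechris}. A signed measure whose image under such a map vanishes is therefore zero.

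Fix Lipschitz functions $G_0=1,G_1,G_2,\dots$ with dense span in $H^{1/2}(\partial\Omega)$, and define the continuous maps
\[
 \pi_i=\big(\phi_i^{G_k}/\phi_i^1\big)_{k\ge0}:\ \Omega\to\RR^{\mathbb N},\qquad i=1,2 .
\]
Each component is bounded. By the proof of Theorem~\ref{thm:interp} and density,
\begin{equation}\label{eq:indep}
 \text{the vectors }\pi_1(x),\ x\in\Omega_0,\text{ are linearly independent.}
\end{equation}
The term of order $\lambda$ in Lemma~\ref{lem:exp} determines these maps.

\begin{lemma}\label{lem:first}
We have $\pi_1=\pi_2$ in $\Omega$ and $c_1\phi_1^1=c_2\phi_2^1$ a.e.
\end{lemma}

\begin{proof}
Since $J_1=J_2$, the terms of order $\lambda$ agree. Add them for $G$ and $-G$ and divide by $h^+-h^-$. This gives
\[
 \int_\Omega c_1|\phi_1^G|\d x=\int_\Omega c_2|\phi_2^G|\d x\qquad\text{for all }G .
\]
Apply Lemma~\ref{lem:equi} with $j=0$ on the disjoint union of two copies of $\Omega$. On the $i$-th copy take $\ell_k=\phi_i^{G_k}$ and $\nu=(-1)^ic_i\d x$. We find that the measures $\mu_i=c_i\phi_i^1\d x$ satisfy $(\pi_1)_*\mu_1=(\pi_2)_*\mu_2$.

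The set $\pi_2(\Omega)$ is $\sigma$-compact and carries this measure. So $\mu_1$-almost every $x$ lies in $\Omega_0$ and satisfies $\pi_1(x)=\pi_2(y)$ for some $y\in\Omega$. By density,
\[
 \phi_1^G(x)/\phi_1^1(x)=\phi_2^G(y)/\phi_2^1(y)\qquad\text{for all }G\in H^{1/2}(\partial\Omega).
\]
If $y\ne x$, this contradicts Theorem~\ref{thm:special} for a half-space with $y$ in its interior. Thus $\pi_1=\pi_2$ holds $\mu_1$-almost everywhere. By \eqref{eq:nondeg} it holds on a dense set, and by continuity everywhere. Finally, $\pi_1$ is injective on $\Omega_0$ by \eqref{eq:indep}, so $\mu_1=\mu_2$.
\end{proof}

The term of order one then determines the Green function.

\begin{lemma}\label{lem:second}
For a.e.\ $(x,y)\in\Omega\times\Omega$ we have $c_1(x)K_1(x,y)c_1(y)=c_2(x)K_2(x,y)c_2(y)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the symmetric signed measure on $\Omega\times\Omega$ whose density is the difference of the two sides. Write $\pi=\pi_1=\pi_2=(\psi_k)_{k\ge0}$, and let $\psi=\sum b_k\psi_k$ be a finite linear combination.

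The boundary datum $G=\sum b_kG_k-t$ gives $\phi_i^G=(\psi-t)\phi_i^1$. For all but countably many $t\in\RR$ these functions are nonzero a.e., and both are positive exactly on $S=\{\psi>t\}$. Insert
\[
 F_i=c_i\big(h^-+(h^+-h^-)1_S\big)
\]
into \eqref{eq:limit} and equate the limits for $i=1,2$. Since $h^+\ne h^-$ and $\nu(S\times S)=\nu(S\times\Omega)-\nu(S\times S^c)$, the result has the form
\begin{equation}\label{eq:cut}
 \nu(S\times S^c)=\mu(S)+C_1,\qquad S^c=\Omega\setminus S .
\end{equation}
Here the absolutely continuous signed measure $\mu$ and the constant $C_1$ do not depend on $\psi$ or $t$.

Large positive and negative $t$ give $C_1=0$ and $\mu(\Omega)=0$. Replacing $(\psi,t)$ by $(-\psi,-t)$ interchanges $S$ and $S^c$ up to a null set. This preserves the left-hand side of \eqref{eq:cut} and changes the sign of the right-hand side. Hence $\nu(S\times S^c)=0$. Integrating over $t$ and using symmetry, we get
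\[
 \int_{\Omega\times\Omega}|\psi(x)-\psi(y)|\d\nu(x,y)=0 .
\]

Let $X$ be the set of $(x,y)\in\Omega_0\times\Omega_0$ for which the first coordinate of $x$ is smaller than that of $y$. By symmetry, the last integral also vanishes over $X$. So Lemma~\ref{lem:equi} applies on $X$ with $\ell_k(x,y)=\psi_k(x)-\psi_k(y)$.

If $\pi(x)-\pi(y)$ and $\pi(\tilde x)-\pi(\tilde y)$ are proportional for two pairs in $X$, then the pairs coincide, by \eqref{eq:indep}. Thus $(\ell_k/\ell_j)_k$ is injective on $X\cap\{\ell_j\ne0\}$, and $|\ell_j|\nu=0$ on $X$ for every $j$. The $\ell_j$ have no common zero in $X$. Therefore $\nu=0$ on $X$, and by symmetry on $\Omega\times\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $a_1=a_2$ by Lemma~\ref{lem:a}. Integrating the identity of Lemma~\ref{lem:second} over $y$ and using \eqref{eq:Kc}, we obtain
\[
 c_1(1-\phi_1^1)=c_2(1-\phi_2^1).
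\]
Together with Lemma~\ref{lem:first} this gives $c_1=c_2=:c$.

Let $Q=K_1-K_2$ and $f\in L^\infty(\Omega)$. Lemma~\ref{lem:second} says that $c\,Q(cf)=0$. Since $Q(cf)$ is continuous, \eqref{eq:nondeg} implies $Q(cf)=0$. By the symmetry of $Q$ we get $c\,Qf=0$ for all such $f$, and then $Qf=0$ in the same way. So $K_1=K_2$. The range of this operator is dense in $H_0^1(\Omega)$, and hence $\E_1=\E_2$ on $H^1_0(\Omega)$. In particular,
\[
 \int_\Omega(\gamma_1-\gamma_2)|\nabla v|^2\d x=0\qquad\text{for all }v\in H_0^1(\Omega).
\]
Take $v=\chi\cos(k\cdot x)$ and $v=\chi\sin(k\cdot x)$ with $\chi\in C_c^\infty(\Omega)$, and add. This gives $\int_\Omega(\gamma_1-\gamma_2)(|\nabla\chi|^2+|k|^2\chi^2)\d x=0$ for all $k\in\RR^n$. Hence $\int_\Omega(\gamma_1-\gamma_2)\chi^2\d x=0$ for all $\chi$, and $\gamma_1=\gamma_2$.
\end{proof}

\section{Discussion}

Neither condition in \eqref{eq:nondeg} can simply be omitted. For $a\equiv1$, the pairs $(\gamma,c)=(1,1)$ and $(\omega^2,\omega^2-\omega\Delta\omega)$ have the same data whenever $\omega-1\in C_c^\infty(\Omega)$ is small in $C^2$. This is the obstruction of \cite{AL}. For $c\equiv0$, equation \eqref{eq:semi} is linear whatever $a$ is, so the counterexamples of \cite{Sharp} apply. Uniqueness thus comes from the interaction of nonlinear diffusion with absorption.

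The regularity of $\gamma$ was used only in the proof of Theorem~\ref{thm:special}, where $s>1/4$ gives $N_\tau=o(\tau^{n-1})$. We do not know whether Theorem~\ref{thm:main} holds for all bounded measurable conductivities. The proof needs boundary data of arbitrarily large size, and it does not cover laws $a$ with different limits at $+\infty$ and $-\infty$. It also does not settle the linear Calder\'on problem for small H\"older exponents.

\end{document}
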